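\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,url}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\FS}{\operatorname{FS}}
\newcommand{\e}{\mathrm e}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Pp{\mathcal{P}}
\def\Ff{\mathcal{F}}
\def\Ii{\mathcal{I}}

\title[The sparsest Ramsey complete sets]{The sparsest Ramsey complete sets and a problem of Burr and Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $A\subseteq\N$ is \textit{$r$-Ramsey complete} if, however it is colored with $r$ colors, all large integers are sums of distinct elements of one color. Burr and Erd\H{o}s asked in 1985 how sparse such a set can be, and Conlon, Fox, and Pham found the answer up to a constant factor. We solve the original two-color problem asymptotically: every $2$-Ramsey complete set has at least $(1/(2\kappa)-o(1))\log^2x$ elements up to $x$, where
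\[
\kappa=\log\varphi+\int_1^\infty\log(1+\varphi^{-t})\,\frac{dt}{t}
\]
and $\varphi$ is the golden ratio, and this bound is attained. For $r$ colors we show that the optimal constant is $3r/\pi^2+O(\log r)$. Our sets can be chosen among the primes, or among the values of any primitive integer-valued polynomial with positive leading coefficient, with no loss in the constant. The main tool is an entropy criterion for subset sums which holds simultaneously for all subsets of a random set.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Representations of integers by sums of distinct elements of a sparse set are easily destroyed, and it is natural to ask how many additional elements make them robust. For $A\subseteq\N$ we write $A(x):=|A\cap[1,x]|$ and
\[
\FS(A):=\{\Sigma(F):F\subseteq A\text{ finite}\},\qquad\text{where}\quad\Sigma(F):=\sum_{a\in F}a
\]
and the empty sum is allowed. The set $A$ is \emph{complete} if $\FS(A)$ contains all large integers. It is \emph{$r$-Ramsey complete} if, for every partition $A=A_1\cup\cdots\cup A_r$, the union $\FS(A_1)\cup\cdots\cup\FS(A_r)$ contains all large integers. The second property is much more demanding. For instance, the powers of $2$ are complete, but if they are colored by the parity of the exponent, then only $O(\sqrt x)$ integers up to $x$ are monochromatic sums.

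Burr and Erd\H{o}s \cite{BE85} introduced Ramsey completeness in 1985 and raised the problem of determining how slowly $A(x)$ can grow. For two colors they constructed an example with $A(x)\ll\log^3x$, and they showed that $A(x)\le c\log^2x$ cannot hold for all large $x$ when $c>0$ is small. Erd\H{o}s \cite{Erdos95} later offered prizes for narrowing this gap and for a nontrivial result with more colors; see Problems \#54 and \#55 in Bloom's list \cite{Bloom}. Both prize questions were answered by Conlon, Fox, and Pham \cite[Theorem 1.1]{CFP}. They found absolute constants $c,C>0$ such that, for each $r\ge2$, some $r$-Ramsey complete set satisfies $A(x)\le Cr\log^2x$ for all large $x$, while none satisfies $A(x)\le cr\log^2x$ for all large $x$. These bounds, which to our knowledge are the best available, leave open the asymptotic size of a sparsest Ramsey complete set.

Our first result settles this question in the two-color setting of Burr and Erd\H{o}s. Let $\varphi=(1+\sqrt5)/2$ and put
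\begin{equation}\label{eq:kappa}
\kappa:=\log\varphi+\int_1^\infty\log(1+\varphi^{-t})\,\frac{dt}{t}=0.974\ldots.
\end{equation}

\begin{thm}\label{thm:two}
Every $2$-Ramsey complete set $A\subseteq\N$ satisfies
\[
\liminf_{x\to\infty}\frac{A(x)}{\log^2x}\ge\frac1{2\kappa}=0.513\ldots,
\]
and there is a $2$-Ramsey complete set with $A(x)\sim(\log^2x)/(2\kappa)$.
\end{thm}

Our second result gives the sharp constant as the number of colors grows.

\begin{thm}\label{thm:many}
For every $r\ge2$ there is an $r$-Ramsey complete set $A\subseteq\N$ with
\[
\limsup_{x\to\infty}\frac{A(x)}{\log^2x}\le\frac{3r}{\pi^2}.
\]
Conversely, every $r$-Ramsey complete set $A\subseteq\N$ satisfies
\[
\liminf_{x\to\infty}\frac{A(x)}{\log^2x}\ge\frac{r-4\log r-4}{\pi^2/3+10/r}=\frac{3r}{\pi^2}-O(\log r).
\]
\end{thm}

Theorems \ref{thm:two} and \ref{thm:many} are proved in Sections \ref{S:two} and \ref{S:many}, respectively. We do not determine the exact constant for any fixed $r\ge3$.

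Burr and Erd\H{o}s also asked which polynomial sequences are Ramsey complete. Call an integer-valued polynomial \emph{primitive} if no prime divides all of its values. Graham \cite{Graham64} showed that a nonconstant integer-valued polynomial with positive leading coefficient gives a complete sequence exactly when it is primitive. Conlon, Fox, and Pham \cite[Theorem 1.2]{CFP} proved that its values then contain an $r$-Ramsey complete set with $A(x)\le C(d)r\log^2x$, where $C(d)$ depends on the degree $d$. We show that the degree plays no role. Let us say that $\Pp\subseteq\N$ is \emph{admissible} if it is either the set of primes or the set $\N\cap P(\N)$ for such a primitive polynomial $P$. Thus $\N$ and the set of $d$-th powers are admissible.

\begin{thm}\label{thm:admissible}
The sets whose existence is asserted in Theorems \ref{thm:two} and \ref{thm:many} can be chosen inside any given admissible set.
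\end{thm}

All our constructions take place in an arbitrary admissible set, so Theorem \ref{thm:admissible} is proved along with the other two.

The constants come from a counting obstruction. A color class cannot represent most integers near $n$ unless it has at least $n^{1-o(1)}$ subsets with sum near $n$. In Section \ref{S:criterion} we show that, in a suitable random set, this is essentially the only obstruction, and that this is so for all color classes at once. The remaining task is an extremal problem about the sizes of the elements. The lower bounds follow the general plan of \cite{BE85,CFP}, in which every color is deprived of subset sums at a sparse sequence of scales. Here both the scales and the colorings have to be chosen optimally.

\section{An entropy criterion for subset sums}\label{S:criterion}

Logarithms are natural, $\|\theta\|$ is the distance from $\theta$ to $\Z$, and $\widehat\mu(\theta):=\sum_a\mu(a)\e^{2\pi ia\theta}$. Put
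\[
H(p):=-p\log p-(1-p)\log(1-p),\qquad\psi(u):=\log(1+\e^{-u}).
\]
The function $\psi$ is positive, decreasing and convex, and differentiation in $p$ gives
\begin{equation}\label{eq:Legendre}
H(p)\le\psi(u)+up,\quad\forall p\in[0,1],\ u\in\R,
\end{equation}
with equality when $p=1/(1+\e^u)$. Whenever a large number $n$ is under discussion, we write
\begin{equation}\label{eq:scale}
L:=\log n,\qquad z:=n/L,\qquad t_a:=a/z.
\end{equation}
The \emph{entropy} of a finite set $S\subseteq\N$ at $n$ is
\[
h(S,n):=\inf_{\lambda\in\R}\Bigg(\lambda L+\sum_{a\in S}\psi(\lambda t_a)\Bigg).
\]
By \eqref{eq:Legendre},
\begin{equation}\label{eq:primal}
h(S,n)\ge\sum_{a\in S}H(p_a)\qquad\text{whenever}\quad p_a\in[0,1]\quad\text{and}\quad\sum_{a\in S}p_aa=n.
\end{equation}
If $h(S,n)>0$, then equality holds for some such choice of the $p_a$. Indeed, letting $\lambda\to-\infty$ shows that $\Sigma(S)>n$. The infimum is therefore attained at a critical point $\lambda$, and we may take $p_a=1/(1+\e^{\lambda t_a})$.

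We can now state the criterion.

\begin{thm}\label{thm:criterion}
Let $\Pp$ be admissible, $m>0$, and $\delta,\epsilon\in(0,1)$. For every $\rho>1$ sufficiently close to $1$ there is a set $A\subseteq\Pp$ such that
\begin{equation}\label{eq:bins}
\big|A\cap[\rho^k,\rho^{k+1})\big|=\lceil mk\log^2\rho\rceil\quad\text{for all large }k,
\end{equation}
and such that the following holds for all large $n\in\N$. If $S\subseteq A\cap[\delta z,z/\delta]$ and $h(S,n)\ge(1+\epsilon)L$, then $n\in\FS(S)$.
\end{thm}

As in \cite{CFP}, the set $A$ is sampled at random from integers with no small prime factor. We split $S$ into parts with separate tasks, a device familiar from \cite{Graham64,BS17}. One part has many subset sums, a second carries a random subset sum with small Fourier coefficients, and a third has subset sums with short gaps. This division appears in qualitative form in the completeness criterion of Fan \cite{Fan}, where the first two parts are combined through a theorem of Griesmer \cite{Griesmer12}. We need a finite version in which the first part keeps almost all of the entropy, and in which failure is rare enough for a union bound over $S$. A fourth part, of bounded size, helps with the latter requirement.

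The only information needed about $\Pp$ is the following lemma. It is deduced from classical exponential sum estimates in the Appendix.

\begin{lem}\label{lem:measures}
For every admissible $\Pp$ there is $s\in\N$ with the following property. Given $\rho\in(1,2]$ and $\tau\in(0,1)$, there are $\gamma\in(0,1/2)$ and, for all large $x$, probability measures $\mu_x$ on $\Pp\cap[x,\rho x)$ such that
\begin{gather}
\int_0^1|\widehat\mu_x(\theta)|^s\,d\theta\le x^{-1+o(1)},\label{eq:moment}\\
\mu_x\big(\{a:\|a\theta\|\le\gamma\}\big)\le\tau\quad\text{whenever }\|\theta\|\ge\tau/x.\label{eq:Bohr}
\end{gather}
\end{lem}

We fix our parameters in the following order. Let $K:=2m(1+\log(1/\delta))$, choose $p_0\in(0,1/2)$ with $KH(p_0)\le1/2$, and put
\[
\xi:=p_0\epsilon\delta/8,\qquad\sigma:=\xi\delta/8.
\]
Let $\rho\in(1,2]$ be any number with $\rho-1\le\sigma/K$. Choose $\tau>0$ with
\begin{equation}\label{eq:tau}
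\tau\le\delta^2/16\qquad\text{and}\qquad2^K\tau^{\sigma/2}\le\e^{-4},
\end{equation}
and take $s,\gamma,\mu_x$ from Lemma \ref{lem:measures}. Set
\[
\beta:=-\frac\sigma4\log\cos\frac{\pi\gamma}2>0,\qquad T:=\left\lceil\frac{2(3K+5)}\beta\right\rceil.
\]

The last parameter is a block length $b$. For $0\le j\le b$, let $\Ff_j$ be a maximal family of $j$-element subsets of $\{1,\ldots,b\}$ whose pairwise symmetric differences have at least $s$ elements. As in the Gilbert--Varshamov bound, maximality gives
\[
|\Ff_j|\ge(b+1)^{-s}\binom bj\ge(b+1)^{-s-1}\e^{bH(j/b)}.
\]
Since $H$ is uniformly continuous, we can fix $b\ge K/\sigma$ so large that
\begin{equation}\label{eq:codes}
\log\frac{|\Ff_{\lfloor bp\rfloor}|}2\ge bH(p)-\frac{\epsilon b}{4K},\quad\forall p\in[0,1].
\end{equation}
Implied constants in the rest of this section may depend on all these parameters.

We call the intervals $[\rho^k,\rho^{k+1})$ \emph{bins}. For each large $k$, draw $\lceil mk\log^2\rho\rceil$ samples from $\mu_{\rho^k}$, with all samples independent. List them bin by bin as $a_1,a_2,\ldots$, and let $A$ be the set of their values. By Fourier inversion, H\"older's inequality and \eqref{eq:moment}, every atom of $\mu_x$ has mass at most $x^{-1/s+o(1)}$. By the Borel--Cantelli lemma, almost surely only finitely many bins contain a repeated sample, and then \eqref{eq:bins} holds.

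Let $\Ii_n$ be the (nonrandom) set of indices belonging to bins that meet $[\delta z,z/\delta]$. There are at most $2\log(1/\delta)/\log\rho+2$ such bins, each with at most $mL\log\rho+1$ indices. Hence, for large $n$,
\begin{equation}\label{eq:window}
|\Ii_n|\le KL\qquad\text{and}\qquad\delta z/2\le a_i\le2z/\delta,\quad\forall i\in\Ii_n.
\end{equation}
If $I\subseteq\Ii_n$ and $|I|\ge s$, then another application of Fourier inversion and H\"older's inequality gives, for any fixed signs,
\begin{equation}\label{eq:anti}
\sup_{y\in\Z}\mathbb P\Bigg(\sum_{i\in I}\pm a_i=y\Bigg)\le n^{-1+o(1)}.
\end{equation}

Our first step is a Fourier estimate valid for all subsets of $\Ii_n$ that are not too small. Put $\theta_0:=\delta/(8z)$.

\begin{lem}\label{lem:Fourier}
Almost surely, for all large $n$, every $C\subseteq\Ii_n$ with $|C|\ge\sigma L$ satisfies
\begin{equation}\label{eq:Fourier}
\prod_{i\in C}|\cos(\pi a_i\theta)|\le n^{-2\beta}\quad\text{whenever }\|\theta\|\ge\theta_0.
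\end{equation}
\end{lem}

\begin{proof}
Fix $\theta$ with $\|\theta\|\ge\theta_0$. Each relevant bin has $\rho^k\ge\delta z/2$, so $\theta_0\ge\tau/\rho^k$ and \eqref{eq:Bohr} applies. By \eqref{eq:tau}, the probability that at least $\sigma L/2$ indices $i\in\Ii_n$ satisfy $\|a_i\theta\|\le\gamma$ is at most $2^{KL}\tau^{\sigma L/2}\le n^{-4}$. Apply this to a $(1/n)$-dense subset of $[\theta_0,1-\theta_0]$ with at most $n+1$ points, and use the Borel--Cantelli lemma. Since $a_i/n\le\gamma/2$ for large $n$, we find that almost surely, for all large $n$ and all $\theta$ with $\|\theta\|\ge\theta_0$, fewer than $\sigma L/2$ indices satisfy $\|a_i\theta\|\le\gamma/2$. The product in \eqref{eq:Fourier} is then at most $\cos(\pi\gamma/2)^{\sigma L/2}=n^{-2\beta}$.
\end{proof}

A \emph{pattern} at $n$ consists of the following nonrandom data.
\begin{enumerate}[label=(\roman*)]
\item Disjoint sets $B,C,D\subseteq\Ii_n$ such that $|C|=\lceil\sigma L\rceil$, $|D|=sT$, and the number of indices of $B$ in each bin is divisible by $b$. We cut $B$ into blocks $B_1,\ldots,B_\ell$ of $b$ successive members, so that each block belongs to a single bin.
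\item Integers $j_1,\ldots,j_\ell\in[0,b]$ such that
\begin{equation}\label{eq:pattern}
\prod_{v=1}^\ell\frac{|\Ff_{j_v}|}2\ge n^{1+\epsilon/2}.
\end{equation}
\end{enumerate}
There are at most $4^{KL}(b+1)^{KL/b}\le n^{3K}$ patterns at $n$. For a set $I$ of indices, $\Sigma(I)$ and $\FS(I)$ refer to the numbers $a_i$ with $i\in I$. Given a pattern, we regard $\Ff_{j_v}$ as a family of subsets of $B_v$ and put
\[
X:=\{\Sigma(F_1)+\cdots+\Sigma(F_\ell):F_v\in\Ff_{j_v}\}\subseteq\FS(B),\qquad M:=\Sigma(C)/2.
\]

\begin{lem}\label{lem:interval}
Almost surely, for all large $n$ and every pattern at $n$, there is $u\in X$ such that $\FS(B\cup C\cup D)$ contains every integer $y$ with $|y-u-M|\le z/\delta$.
\end{lem}

\begin{proof}
Fix a pattern. We show that the probability that \eqref{eq:Fourier} holds for $C$ but the conclusion fails is at most $2n^{-3K-5}$. The lemma then follows from Lemma \ref{lem:Fourier}, a union bound over patterns, and the Borel--Cantelli lemma. We reveal the samples in $B$, $C$ and $D$ in turn.

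We first show that $X$ is large. Let $X_0=\{0\}$, and let $X_v$ be the union of the translates $X_{v-1}+\Sigma(F)$ with $F\in\Ff_{j_v}$. Then $|X_v|$ is nondecreasing and $X_\ell=X$. Call $v$ \emph{bad} if
\[
|X_{v-1}|\le n^{1-\beta}\qquad\text{and}\qquad|X_v|<\tfrac12|\Ff_{j_v}||X_{v-1}|.
\]
Condition on the first $v-1$ blocks. By \eqref{eq:anti}, the sizes of the pairwise intersections of the translates have a sum whose expectation is at most $4^b|X_{v-1}|^2n^{-1+o(1)}$. If $v$ is bad, this sum exceeds $|X_{v-1}|/2$. Markov's inequality therefore bounds the conditional probability that $v$ is bad by $n^{-2\beta/3}$. Consequently, the probability that at least $T$ steps are bad is at most
\[
(KL)^Tn^{-2\beta T/3}\le n^{-\beta T/2}\le n^{-3K-5}.
\]
Suppose that fewer than $T$ steps are bad. If we had $|X|\le n^{1-\beta}$, then \eqref{eq:pattern} would give $|X|\ge2^{-bT}n^{1+\epsilon/2}$, which is absurd. So $|X|>n^{1-\beta}$. By \eqref{eq:window}, $X$ is covered by $O(L)$ intervals of length $z$. We can thus choose $u\in X$, depending only on the samples in $B$, for which $Y:=X\cap[u,u+z]$ satisfies
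\[
|Y|\ge n^{1-2\beta}.
\]

Next we show that $Y+\FS(C)$ almost fills an interval. Assume \eqref{eq:Fourier}, and let $\nu$ be the distribution of $\Sigma(F)$ for a uniformly random subset $F\subseteq C$. Then $\widehat\nu(\theta)=\e^{2\pi iM\theta}\Pi(\theta)$, where $\Pi(\theta):=\prod_{i\in C}\cos(\pi a_i\theta)$. Write $\nu=\nu_0+\nu_1$, where $\nu_0$ is the contribution of $|\theta|\le\theta_0$ to the inversion formula, that is,
\[
\nu_0(y):=\int_{-\theta_0}^{\theta_0}\Pi(\theta)\cos\big(2\pi(y-M)\theta\big)\,d\theta,\quad\forall y\in\Z.
\]
In the range of integration we have $|a_i\theta|\le1/4$ by \eqref{eq:window}, whence
\[
0<\Pi(\theta)\le\exp(-\sigma L\delta^2z^2\theta^2)\qquad\text{and}\qquad\Pi(\theta)\ge1-O(Lz^2\theta^2).
\]
Put $\Lambda:=(2s+3)/\delta$ and suppose that $|y-M|\le\Lambda z$. For $|\theta|\le1/(6\Lambda z)$ we have $\cos(2\pi(y-M)\theta)\ge1/2$, so this range contributes $\gg1/(z\sqrt L)=\sqrt L/n$. The remaining range contributes $O(n^{-c}/z)$ for some constant $c>0$. Thus, for large $n$,
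\begin{equation}\label{eq:major}
\nu_0(y)\ge1/n\quad\text{whenever }|y-M|\le\Lambda z.
\end{equation}
Let $Z$ be the set of integers $y\notin Y+\FS(C)$ with $|y-u-M|\le(2s+2)z/\delta$. For $y\in Z$ we have $(\mathbf1_Y*\nu)(y)=0$, whereas $(\mathbf1_Y*\nu_0)(y)\ge|Y|/n$ by \eqref{eq:major}. Parseval's identity and \eqref{eq:Fourier} now give
\[
|Z|\,\frac{|Y|^2}{n^2}\le\|\mathbf1_Y*\nu_1\|_2^2\le n^{-4\beta}|Y|,
\]
so that $|Z|\le n^{1-2\beta}$.

Finally, we use $D$ to avoid $Z$. Split $D$ into $T$ groups of $s$ indices, with sums $d_1,\ldots,d_T\in[0,2sz/\delta]$. These sums are independent of each other and of $u,M,Z$. If an integer $y$ with $|y-u-M|\le z/\delta$ is not in $\FS(B\cup C\cup D)$, then all of $y-d_1,\ldots,y-d_T$ lie in $Z$. By \eqref{eq:anti}, this has conditional probability at most $n^{-\beta T}\le n^{-3K-6}$. There are at most $n$ choices of $y$, and the required bound follows.
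\end{proof}

It remains to find a pattern inside a given set $S$ and to move the resulting interval onto $n$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix an outcome for which only finitely many samples are repeated and the conclusion of Lemma \ref{lem:interval} holds. Let $n$ be large and let $S$ be as in the theorem. We identify $S$ with a subset of $\Ii_n$. Choose $p_a\in[0,1]$ with
\[
\sum_{a\in S}p_aa=n\qquad\text{and}\qquad\sum_{a\in S}H(p_a)\ge(1+\epsilon)L.
\]
The elements with $p_a\notin[p_0,1-p_0]$ contribute at most $KLH(p_0)\le L/2$ to the second sum. As $H<1$, at least $L/2$ elements have $p_a\in[p_0,1-p_0]$. Let $E$ consist of $\lceil\epsilon L/8\rceil$ of them. Since each is at least $\delta z$,
\begin{equation}\label{eq:E}
\xi n\le\sum_{a\in E}p_aa\le\Sigma(E)-\xi n.
\end{equation}
Choose disjoint $C,D\subseteq S\setminus E$ of sizes $\lceil\sigma L\rceil$ and $sT$. Form $B$ from the rest of $S$ by discarding fewer than $b$ elements from each bin, so that (i) holds. The set $R:=S\setminus(B\cup E)$ contains $C$ and has $\sigma L+O(1)$ elements. As $\sigma\le\epsilon/8$, we have $\sum_{a\in B}H(p_a)\ge(1+3\epsilon/4)L$.

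Let $\bar p_v$ be the mean of $p_a$ over $B_v$, and put $j_v=\lfloor b\bar p_v\rfloor$. By \eqref{eq:codes} and the concavity of $H$,
\[
\sum_{v=1}^\ell\log\frac{|\Ff_{j_v}|}2\ge\sum_{a\in B}H(p_a)-\frac{\epsilon|B|}{4K}\ge\left(1+\frac\epsilon2\right)L.
\]
We have therefore defined a pattern. Let $u\in X$ be supplied by Lemma \ref{lem:interval}.

If $B_v$ lies in the bin $[x,\rho x)$ and $F\in\Ff_{j_v}$, then both $\Sigma(F)$ and $\sum_{a\in B_v}p_aa$ lie between $j_vx$ and $(j_v+1+(\rho-1)b)x$. Since $x\le z/\delta$ and $\ell\le KL/b$,
\[
\Bigg|u-\sum_{a\in B}p_aa\Bigg|\le K\left(\frac1b+\rho-1\right)\frac n\delta\le\frac{2\sigma n}\delta=\frac{\xi n}4.
\]
Moreover, $M$ and $\sum_{a\in R}p_aa$ both lie in $[0,\Sigma(R)]$, and $\Sigma(R)\le(\sigma L+O(1))z/\delta\le\xi n/4$. Hence $n-u-M$ differs from $\sum_{a\in E}p_aa$ by at most $\xi n/2$, and \eqref{eq:E} shows that it lies in $[0,\Sigma(E)]$. Adding the elements of $E$ one at a time, we find $f\in\FS(E)$ with $|n-f-u-M|\le z/\delta$. Then $n-f\in\FS(B\cup C\cup D)$, and so $n\in\FS(S)$.
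\end{proof}

\section{From single scales to infinite sets}\label{S:scales}

The two lemmas in this section reduce our upper and lower bounds to statements about one value of $n$ at a time. We keep the notation \eqref{eq:scale}.

Suppose that $A$ satisfies \eqref{eq:bins}. Then $A(x)\sim(m/2)\log^2x$, and each bin meeting $[\delta z,z/\delta]$ contains $(m\log\rho+o(1))L$ elements of $A$. Comparing a Riemann sum with its integral, we obtain
\begin{equation}\label{eq:Riemann}
\frac1L\sum_{\substack{a\in A\\t_a\in I}}F(t_a)=m\int_IF(t)\,\frac{dt}t+O(\rho-1)+o(1)\qquad(n\to\infty)
\end{equation}
for every interval $I\subseteq[\delta,1/\delta]$ and every $F\in C^1([\delta,1/\delta])$. The estimate is uniform over functions of bounded $C^1$-norm, and the implied constant does not depend on $\rho\in(1,2]$.

We say that $m>0$ is \emph{$r$-sufficient} if there are $\delta,\epsilon\in(0,1)$ with the following property: whenever $\rho$ is close enough to $1$, $A$ satisfies \eqref{eq:bins}, and $n$ is large, every $r$-coloring of $A\cap[\delta z,z/\delta]$ has a class $S$ with $h(S,n)\ge(1+\epsilon)L$.

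\begin{lem}\label{lem:upper}
Let $m_*>0$, and suppose that every $m>m_*$ is $r$-sufficient. Then every admissible set $\Pp$ contains an $r$-Ramsey complete set $A$ with $A(x)\le(m_*/2+o(1))\log^2x$.
\end{lem}

\begin{proof}
For each $j\ge2$, Theorem \ref{thm:criterion} with $m=m_*+1/j$ provides $A_j\subseteq\Pp$ and $N_j\in\N$ such that, for $n\ge N_j$, every $r$-coloring of $A_j\cap[n^{1-1/j},n]$ has a monochromatic subset with sum $n$. Increasing the $N_j$, we may assume that $N_{j+1}\ge\e^{N_j}$ and
\[
\left|A_j(x)-\frac{m_*}2\log^2x\right|\le\frac{\log^2x}j,\quad\forall x\ge N_j^{1/2}.
\]
Let $A$ be the union of the sets $A_j':=A_j\cap[N_j^{1-1/j},N_{j+1}]$. The piece $A_j'$ takes care of all $n\in[N_j,N_{j+1}]$, so $A$ is $r$-Ramsey complete.

Let $N_j\le x<N_{j+1}$ with $j$ large. The pieces before $A'_{j-1}$ have at most $N_{j-1}\le\log x$ elements in total, and those after $A'_{j+1}$ do not meet $[1,x]$. Up to errors $O(j^{-1}\log^2x)$, the pieces $A'_{j-1}$, $A'_j$ and $A'_{j+1}$ contribute to $A(x)$ at most
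\[
\frac{m_*}2\log^2N_j,\qquad\frac{m_*}2\big(\log^2x-\log^2N_j\big),\qquad\text{and}\qquad0,
\]
respectively. Adding these bounds proves the lemma.
\end{proof}

For the lower bounds we allow $n$ to be real. If $\Sigma(F)\in(n,n+z]$ and $\lambda\in\R$, then $|\lambda|+\lambda L-\lambda\Sigma(F)/z\ge0$. Exponentiating and summing over the subsets $F$ of a finite set $S$, we get
\begin{equation}\label{eq:count}
\big|\FS(S)\cap(n,n+z]\big|\le\exp\Bigg(|\lambda|+\lambda L+\sum_{a\in S}\psi(\lambda t_a)\Bigg).
\end{equation}

\begin{lem}\label{lem:lower}
Let $A\subseteq\N$. Suppose that, along some sequence of real numbers $n\to\infty$, there are $r$-colorings of $A\cap[1,2n]$ in which every class $S$ satisfies $|\FS(S)\cap(n,n+z]|=o(z)$. Then $A$ is not $r$-Ramsey complete.
\end{lem}

\begin{proof}
We color $A$ in stages. Suppose that $A\cap[1,N]$ has been colored, and let $Q$ be its sum. Take a large $n$ from the sequence and use its coloring on $A\cap(N,2n]$. However the elements beyond $2n$ are colored later, a monochromatic sum in $(n+Q,n+z]$ has the form $u+v$, where $0\le v\le Q$ and $u\in\FS(S)\cap(n,n+z]$ for one of the given classes $S$. There are $o(z)$ such numbers, so some integer in $(n+Q,n+z]$ is not a monochromatic sum. Each stage produces a new integer of this kind.
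\end{proof}

\section{Two colors: Proof of Theorem \ref{thm:two}}\label{S:two}

For $u>0$ put
\[
J(u):=u+\int_1^\infty\psi(ut)\,\frac{dt}t,
\]
and let $J(0):=\infty$. This function is convex, and
\[
J'(u)=1-\int_1^\infty\frac{dt}{1+\e^{ut}}=1-\frac{\log(1+\e^{-u})}u.
\]
The derivative vanishes when $\e^u=1+\e^{-u}$, that is, when $\e^u=\varphi$. In view of \eqref{eq:kappa},
\begin{equation}\label{eq:minJ}
\min_{u\ge0}J(u)=J(\log\varphi)=\kappa.
\end{equation}

We begin with the lower bound. One color will be an initial segment of $A$. We end this segment at a point beyond which the partial sums of $A$ grow at least at their average rate.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:two}]
Let $A=\{a_1<a_2<\cdots\}$ be infinite, and suppose that $A(x)\le c\log^2x$ for arbitrarily large $x$, where $0<c<1/(2\kappa)$. We show that $A$ is not $2$-Ramsey complete. Fix $c'$ and $m$ with $2c<2c'<m<1/\kappa$, and define
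\[
s_j:=a_1+\cdots+a_j,\qquad g(j):=c'\log^2s_j-j.
\]
Let $j_0$ be large. Choose $x$, large in terms of $j_0$, with $A(x)\le c\log^2x$. Put $j_1:=A(x)+1$, and let $j$ minimize $g$ on $[j_0,j_1]$. Then
\[
c'\log^2s_j\le g(j_0)+j_1\le c\log^2x+O_{j_0}(1),
\]
so $2s_j<x<a_{j_1}$. We take $n:=s_j\ge j_0$. Color $a_1,\ldots,a_j$ red, and color the remaining elements $a_{j+1},\ldots,a_{j+N}$ of $A\cap[1,2n]$ blue. No red sum exceeds $n$. By Lemma \ref{lem:lower}, it suffices to show that there are $o(z)$ blue sums in $(n,n+z]$ as $j_0\to\infty$. We may assume that $N\ge1$.

Since $j+N<j_1$, the minimality of $g(j)$ gives
\[
i\le c'\left(2L+\log\frac{s_{j+i}}n\right)\log\frac{s_{j+i}}n,\quad\forall\,1\le i\le N.
\]
Taking $i=N$ and using $s_{j+N}\le(2N+1)n$, we see that $N\ll L^2$. Thus $\log(s_{j+i}/n)\ll\log L$, and the same inequality yields $i\le mL\log(s_{j+i}/n)$ once $j_0$ is large. Put
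\[
u_i:=\frac{a_{j+i}}z,\qquad v_i:=\frac1m\exp\left(\frac{i-1}{mL}\right).
\]
Then, for $1\le i\le N$,
\begin{equation}\label{eq:majorize}
u_1+\cdots+u_i=L\left(\frac{s_{j+i}}n-1\right)\ge L\big(\e^{i/(mL)}-1\big)\ge v_1+\cdots+v_i.
\end{equation}

We now use the standard majorization argument of Tomi\'c and Weyl. Let $\lambda:=m\log\varphi$ and $F(t):=\psi(\lambda t)$. As $F$ is convex and decreasing,
\[
F(v_i)-F(u_i)\ge|F'(u_i)|(u_i-v_i),
\]
and the factors $|F'(u_i)|$ decrease with $i$. Partial summation and \eqref{eq:majorize} show that the sum of the right-hand sides over $i\le N$ is nonnegative. Therefore
\[
\sum_{i=1}^NF(u_i)\le\sum_{i=1}^\infty F(v_i)\le\log2+mL\int_1^\infty\psi(t\log\varphi)\,\frac{dt}t.
\]
By \eqref{eq:count}, the number of blue sums in $(n,n+z]$ is $O(n^{m\kappa})$. This is $o(z)$ because $m\kappa<1$.
\end{proof}

For the upper bound, we show that no coloring of an evenly spread set does appreciably better than the one just used.

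\begin{proof}[Proof of the upper bound in Theorem \ref{thm:two}]
By Lemma \ref{lem:upper} and the lower bound, it is enough to prove that every $m>1/\kappa$ is $2$-sufficient. Choose $\epsilon\in(0,1)$ with $1+2\epsilon<m\kappa$. As $\alpha\downarrow1/m$ and $R\uparrow\infty$, the continuous functions $\lambda\mapsto\lambda+m\int_\alpha^R\psi(\lambda t)\,dt/t$ increase pointwise on $[0,2]$ to $mJ(\lambda/m)$, which is at least $m\kappa$ by \eqref{eq:minJ}. By compactness, we can fix $\alpha>1/m$ and $R>\alpha+2/m$ such that
\begin{equation}\label{eq:truncated}
\lambda+m\int_\alpha^R\psi(\lambda t)\,\frac{dt}t>1+2\epsilon,\quad\forall\lambda\in[0,2].
\end{equation}
Choose $\eta\in(0,1/(2m))$ with $m(\alpha-3\eta)>1$, and then $\delta\in(0,1)$ with $\delta<1/R$ and $m\log(\eta/\delta)>8$.

Let $A$ satisfy \eqref{eq:bins}, and put
\[
W:=A\cap[\delta z,z/\delta],\qquad U:=\{a\in W:t_a<\alpha\},\qquad V:=\{a\in W:t_a\le\eta\}.
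\]
If $\rho$ is close enough to $1$ and $n$ is large, then \eqref{eq:Riemann} gives
\begin{equation}\label{eq:masses}
|V|\ge8L,\quad\Sigma(V)\le2m\eta n,\quad\Sigma(U)\ge(1+2m\eta)n,\quad\Sigma(W\setminus U)\ge2n.
\end{equation}
It also gives
\begin{equation}\label{eq:tail}
\lambda L+\sum_{a\in W\setminus U}\psi(\lambda t_a)\ge(1+\epsilon)L,\quad\forall\lambda\ge0,
\end{equation}
by \eqref{eq:truncated} when $\lambda\le2$, the case $\lambda>2$ being trivial. Let $W=S_1\cup S_2$ be a partition, labeled so that $|S_1\cap V|\ge4L$.

Suppose first that $\Sigma(S_1)\ge\Sigma(U)$. Then $\Sigma(S_1\setminus V)\ge n\ge\Sigma(V)$ by \eqref{eq:masses}. We can therefore put $p_a=1/2$ on $S_1\cap V$ and choose a constant value $p_a\in[0,1]$ on $S_1\setminus V$ so that $\sum_{a\in S_1}p_aa=n$. By \eqref{eq:primal}, $h(S_1,n)\ge4L\log2>(1+\epsilon)L$.

Now suppose that $\Sigma(S_1)<\Sigma(U)$. For $\lambda\ge0$ the function $\psi(\lambda t)/t$ decreases in $t$, so
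\[
\sum_{a\in S_1\setminus U}\psi(\lambda t_a)\le\frac{\psi(\lambda\alpha)}\alpha\sum_{a\in S_1\setminus U}t_a\le\frac{\psi(\lambda\alpha)}\alpha\sum_{a\in U\setminus S_1}t_a\le\sum_{a\in U\setminus S_1}\psi(\lambda t_a).
\]
Hence \eqref{eq:tail} remains true with $S_2$ in place of $W\setminus U$. The convex function $\lambda L+\sum_{a\in S_2}\psi(\lambda t_a)$ has derivative $L-\Sigma(S_2)/(2z)$ at $\lambda=0$. This is negative, since $\Sigma(S_2)>\Sigma(W\setminus U)\ge2n$. The same lower bound thus holds for $\lambda<0$, and $h(S_2,n)\ge(1+\epsilon)L$.
\end{proof}

\section{Many colors: Proof of Theorem \ref{thm:many}}\label{S:many}

Both bounds in Theorem \ref{thm:many} rest on one weight function, which measures the share of a color taken up by an element of a given size. The function $H(p)/p$ has derivative $p^{-2}\log(1-p)<0$ and maps $(0,1)$ onto $(0,\infty)$. Let $p(t)$ be its inverse, and define
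\[
w(t):=H(p(t))=tp(t),\qquad\lambda(t):=\frac1t\log\frac{1-p(t)}{p(t)}.
\]
These functions are smooth on $(0,\infty)$, and $p(\log4)=1/2$. So $w$ increases and $\lambda(t)\le0$ on $(0,\log4]$, while $w$ decreases and $\lambda(t)\ge0$ on $[\log4,\infty)$. Note also that $0<w<1$.

\begin{lem}\label{lem:w}
For all $t>0$ and $\lambda\in\R$ we have
\begin{equation}\label{eq:w}
\psi(\lambda t)\ge(1-\lambda)w(t),
\end{equation}
with equality at $\lambda=\lambda(t)$. Moreover, $\lambda(t)<1$ and
\[
\int_0^\infty w(t)\,\frac{dt}t=\frac{\pi^2}6.
\]
\end{lem}

\begin{proof}
The inequality and its equality case are \eqref{eq:Legendre} with $p=p(t)$ and $u=\lambda t$. Since $\psi>0$, equality forces $\lambda(t)<1$. Computing the area under the graph of $p$ in two ways, we find
\[
\int_0^\infty p(t)\,dt=\int_0^1\frac{H(p)}p\,dp=\int_0^1\left(\log\frac{1-p}p-\frac{\log(1-p)}p\right)dp=\frac{\pi^2}6.\qedhere
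\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:many}]
By Lemma \ref{lem:upper}, we need only show that every $m>6r/\pi^2$ is $r$-sufficient. By Lemma \ref{lem:w}, there are $\delta,\eta\in(0,1)$ with
\[
m\int_\delta^{1/\delta}w(t)\,\frac{dt}t>(1+\eta)r.
\]
Put $g:=\psi(2/\delta)\in(0,1)$ and $\epsilon:=\eta g/2$. If $A$ satisfies \eqref{eq:bins}, $\rho$ is close to $1$ and $n$ is large, then \eqref{eq:Riemann} shows that every $r$-coloring of $A\cap[\delta z,z/\delta]$ has a class $S$ with $\sum_{a\in S}w(t_a)\ge(1+\eta)L$. In particular, $|S|\ge L$. Consider
\[
G(\lambda):=\lambda+\frac1L\sum_{a\in S}\psi(\lambda t_a).
\]
If $\lambda\le1-g/2$, then \eqref{eq:w} gives $G(\lambda)\ge1+\eta(1-\lambda)\ge1+\epsilon$. If $1-g/2\le\lambda\le2$, then $G(\lambda)\ge\lambda+g\ge1+\epsilon$. If $\lambda\ge2$, then $G(\lambda)\ge2$. Hence $h(S,n)\ge(1+\epsilon)L$.
\end{proof}

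For the lower bound we color $A$ by intervals, each of total weight close to $L$ on average.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:many}]
We may assume that $r>4\log r+4$. Put $t_-:=1/r$ and $t_+:=2\log r$. We have $w(t_-)\ge t_-/2\ge r^{-2}$. Also, $H(p)/p\ge\log(1/p)$ gives $p(t)\ge\e^{-t}$, so that $w(t_+)\ge r^{-2}$. Hence
\begin{equation}\label{eq:w-range}
r^{-2}\le w(t)<1,\quad\forall t\in[t_-,t_+].
\end{equation}
Define
\[
w^*(t):=\begin{cases}
t,&\text{if }t<t_-,\\
w(t),&\text{if }t_-\le t\le t_+,\\
2\psi(t/2),&\text{if }t>t_+.
\end{cases}
\]
By Lemma \ref{lem:w} and the inequality $\psi(u)\le\e^{-u}$,
\begin{equation}\label{eq:w*}
\int_0^\infty w^*(t)\,\frac{dt}t\le\frac{\pi^2}6+\frac5r.
\end{equation}

Fix $\epsilon\in(0,1/2)$ and a compact set $\Gamma\subseteq(-\infty,1)$ containing $1/2$ and $\lambda([t_-,t_+])$. For a large real $n$, give each $a\in\N$ the weight $w^*(t_a)$. Call a finite set $S$ \emph{light} if either $\Sigma(S)\le n$ or
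\[
\sum_{a\in S}\psi(\lambda t_a)\le(1-\epsilon)(1-\lambda)L\quad\text{for some }\lambda\in\Gamma.
\]
In the first case $S$ has no subset sum in $(n,n+z]$. In the second, \eqref{eq:count} shows that it has $O(n^{1-\epsilon(1-\lambda)})=o(z)$ of them, uniformly in $S$.

Let $A\subseteq\N$, and let $\Omega(n)$ be the total weight of $A\cap[1,2n]$. We claim that, for large $n$, this set can be partitioned into at most
\begin{equation}\label{eq:colors}
\frac{\Omega(n)}{(1-2\epsilon)L}+4\log r+4
\end{equation}
light classes. We treat four ranges of $t_a$ separately.

In each of the ranges $t_a<t_-$ and $t_a>t_+$, fill classes greedily subject to the total weight of a class being at most $(1-\epsilon)L$. Individual weights are bounded, so all but one class in each range have weight at least $(1-2\epsilon)L$. The classes in the first range have sum less than $n$, and those in the second are light with $\lambda=1/2$.

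In the range $\log4\le t_a\le t_+$, go through the elements in increasing order. If the first unused element is $a$, put $u_i:=t_a$, and let the $i$-th class consist of the first $\lfloor(1-\epsilon)L/w(u_i)\rfloor$ unused elements, or of all of them if fewer remain. Since $\lambda(u_i)\ge0$, each member $a'$ of this class satisfies
\begin{equation}\label{eq:member}
\psi(\lambda(u_i)t_{a'})\le\psi(\lambda(u_i)u_i)=(1-\lambda(u_i))w(u_i).
\end{equation}
So the class is light. Suppose that $k\ge1$ classes are formed. For $i<k$, each member of the $i$-th class has weight at least $w(u_{i+1})$. The total weight in this range is therefore at least
\begin{align*}
(1-2\epsilon)L\sum_{i=1}^{k-1}\frac{w(u_{i+1})}{w(u_i)}&\ge(1-2\epsilon)L\sum_{i=1}^{k-1}\left(1+\log\frac{w(u_{i+1})}{w(u_i)}\right)\\
&\ge(1-2\epsilon)L\,(k-1-2\log r),
\end{align*}
where the last step uses \eqref{eq:w-range}.

In the range $t_-\le t_a<\log4$, do the same in decreasing order. Now $\lambda(u_i)\le0$ and $t_{a'}\le u_i$, so \eqref{eq:member} still holds. The weights again decrease along the list, and we obtain the same bound for the number of classes. Adding the four bounds proves the claim.

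Suppose now that $A$ is $r$-Ramsey complete. By Lemma \ref{lem:lower}, the quantity \eqref{eq:colors} exceeds $r$ for all large real $n$. The variable $z=n/\log n$ increases continuously with $n$, and $z\le x/(2\log x)$ implies $2n\le x$. Thus there is $z_0$ such that
\[
\sum_{\substack{a\in A\\a\le x}}w^*(a/z)\ge(1-2\epsilon)(r-4\log r-4)\log z\quad\text{whenever}\quad z_0\le z\le\frac x{2\log x}.
\]
Integrating with respect to $dz/z$ and applying \eqref{eq:w*}, we arrive at
\[
\left(\frac{\pi^2}6+\frac5r\right)A(x)\ge(1-2\epsilon)(r-4\log r-4)\left(\frac12+o(1)\right)\log^2x.
\]
Letting $x\to\infty$ and then $\epsilon\to0$ completes the proof.
\end{proof}

Both upper bounds were obtained from Lemma \ref{lem:upper}, which applies to every admissible set. Theorem \ref{thm:admissible} is therefore proved as well.

\begin{rmk}
In our constructions, the point beyond which all integers are monochromatic sums does not depend on the coloring. Adjoining the finitely many smaller positive integers gives sets with the same asymptotic size for which every positive integer is a monochromatic sum. So Theorems \ref{thm:two} and \ref{thm:many} also hold for the \emph{entirely} Ramsey complete sets of \cite{BE85}.
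\end{rmk}

\section{Appendix}

Here we prove Lemma \ref{lem:measures}. We use three classical estimates.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Hua's inequality} \cite{Hua38}. If $Q\in\Z[u]$ has degree $d\ge1$ and $k=2^{d-1}$, then the equation $\sum_{i\le k}Q(u_i)=\sum_{i\le k}Q(v_i)$ has at most $U^{2k-d+o(1)}$ solutions in positive integers $u_i,v_i\le U$.
\item \emph{Weyl's estimate} \cite[Proposition 4.3]{GT12}. Let $g$ be a real polynomial of degree $d$ with leading coefficient $\alpha$. If the mean of $\e^{2\pi ig(u)}$ over $U$ consecutive integers has modulus at least $c>0$, then $\|q\alpha\|\ll_{c,d}U^{-d}$ for some positive integer $q\ll_{c,d}1$.
\item \emph{Vinogradov's estimates} \cite[Theorem 3.1 and Lemma 3.1]{Vaughan97}. Fix $\rho>1$. The mean of $\e^{2\pi ip\theta}$ over the primes $p\in[x,\rho x)$ is $o(1)$, uniformly in $\theta$, unless $\theta=l/q+\omega$ with $\gcd(l,q)=1$ and $q,x|\omega|\le(\log x)^{O(1)}$. In that case it is $O(\phi(q)^{-1}(1+x|\omega|)^{-1})+o(1)$, where $\phi$ is Euler's function.
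\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:measures}]
We first construct measures satisfying \eqref{eq:moment} and the following three conditions, in which constants may depend on $\Pp,\rho,\tau$.
\begin{enumerate}
\item For each fixed prime $p$, $\mu_x(p\Z)\le\tau/2+o(1)$.
\item Uniformly over intervals $I$, $\mu_x(\{a:a/x\in I\})\ll|I|+o(1)$.
\item For each $c>0$ and all large $x$, the inequality $|\widehat\mu_x(\theta)|\ge c$ implies $\|q\theta\|\ll_c1/x$ for some positive integer $q\ll_c1$.
\end{enumerate}

If $\Pp$ is the set of primes, let $\mu_x$ be uniform on $\Pp\cap[x,\rho x)$ and take $s=2$. Parseval's identity and the prime number theorem give \eqref{eq:moment} and (2). Condition (1) is trivial, and (3) follows from (C).

Suppose that $\Pp$ comes from a primitive polynomial $P$ of degree $d$. Let $W$ be the product of the primes up to $2d/\tau$. Since $d!P\in\Z[u]$, the values of $P$ modulo a prime $p$ are periodic with period a power of $p$, and with period $p$ when $p>d$. By primitivity and the Chinese remainder theorem, there is $u_0\in\N$ with $\gcd(P(u_0),W)=1$. Put
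\[
Q(u):=P(u_0+d!Wu).
\]
Then $Q\in\Z[u]$ and $Q(u)\equiv P(u_0)\pmod W$, so no prime $p\le2d/\tau$ divides a value of $Q$. Modulo a prime $p>2d/\tau$, the polynomial $Q$ takes the same values as $P$, and hence has at most $d<\tau p/2$ roots. For large $x$, the positive integers $u$ with $Q(u)\in[x,\rho x)$ form an interval of length $\asymp x^{1/d}$, on which $u\asymp x^{1/d}$ and $Q'(u)\asymp x^{1-1/d}$. Let $\mu_x$ be uniform on the corresponding values of $Q$. Conditions (1) and (2) follow at once. Estimate (A) gives \eqref{eq:moment} with $s=2^d$, and (B) gives (3).

It remains to deduce \eqref{eq:Bohr}. Let $0<\gamma\le\tau/4$, let $x$ be large, and suppose that \eqref{eq:Bohr} fails at some $\theta$ with $\|\theta\|\ge\tau/x$. For every $N\in\N$, the Erd\H{o}s--Tur\'an inequality gives
\[
\tau<\mu_x\big(\{a:\|a\theta\|\le\gamma\}\big)\le2\gamma+O\Bigg(\frac1N+\sum_{k=1}^N\frac{|\widehat\mu_x(k\theta)|}k\Bigg).
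\]
So $|\widehat\mu_x(k\theta)|\gg_\tau1$ for some positive integer $k\ll_\tau1$. By (3), we can write
\[
\theta=\frac lq+\omega,\qquad\gcd(l,q)=1,\quad1\le q\le q_0,\quad|\omega|\le\frac{q_0}x,
\]
where $q_0$ does not depend on $\gamma$, $\theta$ or $x$. Put $c_0:=\min\{\tau,1/(4q_0)\}$.

If $|\omega|\ge c_0/x$, then $\|a\theta\|\le\gamma$ places $a\omega$ within $\gamma$ of a multiple of $1/q$. This confines $a/x$ to $O(q_0^2)$ intervals of length at most $2\gamma/c_0$. By (2), their total measure is less than $\tau$ once $\gamma$ is small enough and $x$ is large, a contradiction.

If $|\omega|<c_0/x$, then $q\ge2$ because $\|\theta\|\ge\tau/x$. Also $|a\omega|\le1/(2q_0)$ on the support of $\mu_x$. Provided that $\gamma<1/(2q_0)$, the inequality $\|a\theta\|\le\gamma$ gives $\|al/q\|<1/q$, and hence $q\mid a$. Applying (1) to a prime divisor of $q\le q_0$, we again reach a contradiction. Thus \eqref{eq:Bohr} holds for a sufficiently small fixed $\gamma$.
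\end{proof}

\end{document}
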